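# Direct detection as a ceiling on mono-$X$ signals: the case of arbitrary $t$-channel colored scalar mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In gauge-invariant $t$-channel models of Dirac dark matter, scans of benchmark spectra indicate that direct detection leaves little room for mono-$X$ signals. We replace these scans by leading-order inequalities that hold for any number of mediators with any masses. (i) Without left-right mixing, the squared amplitude for $q\bar q\to\chi\bar\chi+\gamma,g$ never exceeds that of the contact operator measured in direct detection if $m_{\chi\bar\chi}\ge\sqrt s/2$. Below this threshold it can, and we find the optimal enhancement factor. The inequality extends to $W$ and $Z$ with their masses retained. (ii) For arbitrary mass splitting and mixing, we bound the mono-$W$, $Z$, photon and gluon rates by a constant times the spin-independent cross section $\sigma_{\rm SI}$. The resonant mono-jet rate is bounded by a constant times $\sqrt{\sigma_{\rm SI}}$. With conservative parton inputs, the LHC mono-$W$ rate above 200 GeV is below about $5\times10^5\,\sigma_{\rm SI}$ for every spectrum.

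## 1 Introduction

Dark matter (DM) that couples to quarks can scatter on nuclei, and it can be produced at colliders together with a visible particle $X$. A contact operator ties the two rates together, but it is not reliable at LHC energies. Simplified models therefore keep the mediator. Colored scalars exchanged in the $t$ channel are a standard choice [1–3].

Ko, Natale, Park and Yokoya [4] formulated this model with the full Standard Model (SM) gauge symmetry and independent mediators for the two quark chiralities. They concluded that direct detection (DD) removes the interesting collider signals unless $m_\chi<10$ GeV. They also found that the mono-jet rate can vary widely at fixed mono-$W$ rate. One-loop DD calculations [5] and extensive collider studies of minimal benchmarks are now available, and are reviewed in [6].

Two gaps remain. First, the comparison between DD and colliders has been made numerically, one spectrum at a time. The collider results of [4] assume degenerate doublets and no left-right mixing. Ref. [7] scans the splitting of one doublet. Such scans do not control a general spectrum, where many mediators interfere and longitudinal $W$ bosons are emitted.

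Second, the contact rate is often observed to exceed the nonresonant $t$-channel rate [4, 8, 9], but we know of no proof. The truncation method of [10] gives a bound in the other direction. Suppression of the propagators is not a sufficient argument, because the diagrams cancel against each other and the mediator also radiates.

In fact, the contact rate is not always the larger one. For photon or gluon emission we prove

$$
|{\cal M}|^2\le K(r)^2\,|{\cal M}_{\rm contact}|^2,\qquad r=\frac{m_{\chi\bar\chi}}{\sqrt s},\qquad
K(r)=\begin{cases}1,& r\ge\frac12,\\[1mm] \dfrac1{4r(1-r)},& r<\frac12 .\end{cases}
\tag{1.1}
$$

Here the quark chirality is conserved, final spins are summed, and the contact coefficient is the one that enters DD. The inequality holds at every point of phase space, and no smaller function of $r$ works. We then treat massive gauge bosons, general mixing and resonant production. Single-mediator amplitudes of this type are old [11], and spectral positivity is a familiar tool for dimension-six operators [12]. The inequalities are, to our knowledge, new.

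We work under the following conditions.

- **Perturbative order.** Amplitudes are at tree level, with massless quarks. Widths enter only in the resonant channel.
- **Signal.** As in [4], mono-$X$ means the $2\to3$ parton process. QCD pair production of mediators survives when the DM couplings vanish, so DD cannot bound it.
- **Flavor.** Couplings are diagonal in generation, and CKM mixing is neglected.
- **Direct detection.** The halo contains equal numbers of $\chi$ and $\bar\chi$. The gap between $m_\chi$ and the lightest mediator is large compared with the nucleon mass $m_N$.

Section 2 defines the model and Sec. 3 treats DD. Section 4 proves the parton-level bounds, and Sec. 5 converts them into LHC rates. Section 6 is a summary.

## 2 $t$-channel UV completion with any number of colored scalars

Let $\chi$ be a singlet Dirac fermion of mass $m$. We allow any number of copies of the scalars $\widetilde Q_L$, $\widetilde u_R$ and $\widetilde d_R$ of [4], with any gauge-invariant potential that gives them no vacuum value. In particular, the coupling $\lambda_4|H^\dagger\widetilde Q_L|^2$ may split the doublets. The trilinear couplings $A_{u,d}$ may mix doublets with singlets.

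After electroweak symmetry breaking, collect the partners of a quark $q$ into a vector $\phi_q$ with squared-mass matrix $M_q^2$:

$$
{\cal L}\supset-\sum_q\bar\chi\,\phi_q^\dagger\lambda_q\begin{pmatrix}q_L\\ q_R\end{pmatrix}+{\rm H.c.}
\tag{2.1}
$$

The matrix $\lambda_q$ has two columns. Since $\chi$ is the lightest dark particle, $\Delta_q=M_q^2-m^2$ is positive definite. Define the $2\times2$ matrices

$$
F_q(x)=\lambda_q^\dagger(\Delta_q+x)^{-1}\lambda_q,\qquad C_q=F_q(0)\ge0,
\tag{2.2}
$$

and let $c_q={\rm tr}\,C_q$. We call the spectrum *symmetric* if $\lambda_4=A_{u,d}=0$. In that case $F_q$ is diagonal and $(F_u)_{LL}=(F_d)_{LL}$.

## 3 Direct detection

Nonrelativistic DM-quark scattering is governed by $C_q$. After a Fierz transformation, its diagonal entries give $\bar\chi\gamma^\mu\chi\,\bar q\gamma_\mu q$ with a coefficient of magnitude $c_q/8$ and a common sign [1]. The off-diagonal entries contribute coherently through $\bar\chi\chi\,\bar qq$.

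The vector amplitude changes sign between $\chi$ and $\bar\chi$, while the scalar amplitude does not. Their interference therefore cancels in the halo average. On a nucleus $(Z,A)$, the cross section per nucleon obeys

$$
\sigma_{\rm SI}\ge\frac{\mu_N^2}{64\pi}\left[\Big(1+\frac ZA\Big)c_u+\Big(2-\frac ZA\Big)c_d\right]^2,\qquad \mu_N=\frac{m\,m_N}{m+m_N}.
\tag{3.1}
$$

For a single multiplet this is the formula of [1]. The expression printed in [4] is smaller by a factor of four. Both terms in the bracket are nonnegative, so

$$
c_u+c_d\le c_*\equiv\frac{8\sqrt{\pi\sigma_{\rm SI}}}{\kappa\,\mu_N},\qquad \kappa=1+\frac ZA .
\tag{3.2}
$$

For xenon, $\kappa\simeq1.41$.

The running emphasized in [4] changes $\kappa$ only mildly. Take generation-independent couplings and mediators below 10 TeV. In the bracket of (3.1), the leading top-Yukawa and electromagnetic logarithms [13] then shift the coefficient of $c_u$ by at most about $0.18\,(1-Z/A)$ and $0.09\,Z/A$. The shift for $c_d$ is smaller. We use $\kappa=1.25$ in the numerical table to allow for this. None of the proofs uses this estimate.

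## 4 Collider signatures

Consider $q(p_1)\,\bar q'(p_2)\to\chi(k_1)\,\bar\chi(k_2)\,V(q)$, where $V$ has transverse momentum $q_T$. Define

$$
\begin{gathered}
s=(p_1+p_2)^2,\quad w=m_V^2,\quad Q^2=(k_1+k_2)^2=r^2s,\\
s_i=-(p_i-q)^2,\quad \Pi=s_1s_2,\quad b_i=s_i+w,\quad a_i=s-b_i,\\
x_i=2p_i\!\cdot\!k_i,\quad X=x_1+x_2,\quad Y=x_1^2+x_2^2,\quad x=\sqrt{x_1x_2},\\
\delta=x_2-x_1,\quad \xi_1=x_1/s_2,\quad \xi_2=x_2/s_1 .
\end{gathered}
$$

Momentum conservation gives $s_1+s_2=s-Q^2-w$ and $\Pi=sq_T^2+wQ^2$. Hence $q_T^2\le s_i\le s$. We also need

$$
T=a_1x_2+a_2x_1-sq_T^2=Q^2(X+w)+s_1x_1+s_2x_2-\Pi .
$$

In the $\chi\bar\chi$ rest frame, let $\mathbf v$ be the velocity of $\chi$, with $|\mathbf v|=\beta=\sqrt{1-4m^2/Q^2}$. Take $\mathbf p_1$ and $-\mathbf p_2$ along $\mathbf n_{1,2}=(\pm\sin\gamma,0,\cos\gamma)$. Then

$$
x_i=\tfrac12a_i(1-\mathbf v\cdot\mathbf n_i),\qquad a_1a_2\cos^2\gamma=sQ^2,\qquad a_1a_2\sin^2\gamma=sq_T^2 .
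\tag{4.1}
$$

It follows that $T=a_1a_2\cos\gamma\,(\cos\gamma-v_z)$ and

$$
4sQ^2x^2=T^2+s^2q_T^2\,(4m^2+Q^2v_y^2).
\tag{4.2}
$$

Put $e_1=\bar u(k_1)u(p_1)$ and $e_2=\bar v(p_2)v(k_2)$, with quark spinors of definite chirality. Emission from the quark, the antiquark and the mediator gives, respectively,

$$
\begin{aligned}
J_1^\mu&=e_2\,\bar u(k_1)(\not p_1-\not q)\gamma^\mu u(p_1)/s_1,\\
J_2^\mu&=e_1\,\bar v(p_2)\gamma^\mu(\not p_2-\not q)v(k_2)/s_2,\\
J_0^\mu&=e_1e_2\,(2p_1-2k_1-q)^\mu .
\end{aligned}
$$

These satisfy $q\cdot J_1=q\cdot J_2=e_1e_2$ and $q\cdot J_0=\delta\,e_1e_2$.

Let $V$ couple to quarks and mediators through matrices $g_Vt$ and $g_V\tilde t$, where $t$ and $\tilde t$ have operator norm at most one. The amplitude is $g_V\epsilon^*\!\cdot J$ with

$$
\begin{aligned}
J&=tF_q(x_1)\,J_2-F_{q'}(x_2)\,t\,J_1-\Phi\,J_0,\\
\Phi&=\lambda_{q'}^\dagger(\Delta_{q'}+x_2)^{-1}\,\tilde t\,(\Delta_q+x_1)^{-1}\lambda_q .
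\end{aligned}
\tag{4.3}
$$

Each matrix entry corresponds to one choice of the two chiralities.

Define $\langle J,J'\rangle=-{\rm Re}\sum J^\mu J'^*_\mu$, summed over DM spins, and $\|J\|^2=\langle J,J\rangle$. For conserved currents, $\|J\|^2$ is the physical polarization sum. On them, $\|\cdot\|$ obeys the triangle and Cauchy–Schwarz inequalities.

The interference terms involve $U_i^\mu={\rm tr}[\not k_i(\not p_i-\not q)\gamma^\mu\not p_iP_R]$, whose real part is $(X+w)p_i-b_i(p_i-k_i)-x_iq$. The traces give

$$
\begin{aligned}
\|J_1\|^2&=2\xi_2[s_1-\delta+w(1-\xi_2)], &\langle J_1,J_0\rangle&=2\xi_2(x^2+m^2b_1)-x^2,\\
\|J_2\|^2&=2\xi_1[s_2+\delta+w(1-\xi_1)], &\langle J_2,J_0\rangle&=x^2-2\xi_1(x^2+m^2b_2),\\
\|J_0\|^2&=x^2(2X+w-4m^2), &\langle J_1,J_2\rangle&=-(R\mp I)/\Pi .
\end{aligned}
\tag{4.4}
$$

The upper sign is for equal chiralities. With $G=s(X+w)^2-(X+w)(b_1b_2+b_1x_2+b_2x_1)$,

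$$
\begin{aligned}
R&={\rm Re}\,U_1\cdot{\rm Re}\,U_2=\tfrac12G-m^2b_1b_2-x^2(s-Q^2),\\
I&={\rm Im}\,U_1\cdot{\rm Im}\,U_2=-\tfrac12G-m^2b_1b_2+2m^2ws+x^2(s+Q^2).
\end{aligned}
$$

### 4.1 Mono-$V$ + missing $E_T$: the sharp bound

This subsection concerns equal chiralities. It covers $V=\gamma,g$ for any spectrum, and $V=W,Z$ for a symmetric spectrum. In these cases the gauge charge factors out of (4.3), and we absorb it into $g_V$. In the mediator mass basis,

$$
J=\sum_n\frac{|\lambda_n|^2}{\Delta_n}\,j(\Delta_n),\qquad
j(\Delta)=\theta_1J_2-\theta_2J_1-\frac\Theta\Delta J_0,
\tag{4.5}
$$

where $\theta_i=\Delta/(\Delta+x_i)$ and $\Theta=\theta_1\theta_2$. Each $j(\Delta)$ is conserved. The weights are positive, and their sum $C$ is the relevant diagonal entry of $C_q$.

The contact amplitude is $CJ_c$, where $J_c=j(\infty)=J_2-J_1$. From (4.4),

$$
\|J_c\|^2=\frac{2Q^2}{\Pi}\big[Y+w(2X+w)\big]-\frac{4m^2ws}{\Pi}-2w(\xi_1+\xi_2-1)^2 .
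\tag{4.6}
$$

**Result 1.** *For any number of mediators and any masses, at every point of phase space,*

$$
\|J\|^2\le C^2\left\{\frac{2Q^2}{\Pi}\Big[K(r)^2\,Y+w(2X+w)\Big]+\frac w2\right\}.
\tag{4.7}
$$

*For $w=0$ this is (1.1), and $K(r)$ is optimal for every $r$.*

By the triangle inequality, it suffices to prove (4.7) for a single $j(\Delta)$ with $C=1$.

*Step 1: the exact square.* Introduce the conserved currents $J_a=J_2-J_0/\delta$ and $J_b=J_0/\delta-J_1$. The case $\delta=0$ will follow by continuity. Equation (4.4) gives

$$
\|J_a\|^2=\frac{2Y\xi_1(s_2+\delta)-4m^2x_1^2+wx^2}{\delta^2}+\frac{4m^2w\xi_1}{\delta}+2w\xi_1(1-\xi_1).
\tag{4.8}
$$

Exchanging $1\leftrightarrow2$, so that $\delta\to-\delta$, gives $\|J_b\|^2$.

Since $\theta_1-\theta_2=\Theta\delta/\Delta$, we have $j=\theta_1J_a+\theta_2J_b$. Also $J_c=J_a+J_b$. Therefore

$$
\|j\|^2=\Theta\|J_c\|^2+(\theta_1-\theta_2)\big(\theta_1\|J_a\|^2-\theta_2\|J_b\|^2\big).
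$$

Inserting (4.6) and (4.8), and writing $\zeta=\theta_1\xi_1+\theta_2\xi_2$, we obtain

$$
\begin{aligned}
\tfrac12\|j\|^2={}&\frac{Y\Theta^2}{\Pi}\left[Q^2+\frac{T-wQ^2}{\Delta}+\frac{(s-w)x^2}{\Delta^2}\right]\\
&+\frac{2m^2\Theta}{\Pi}\Big[\Pi(1-\Theta)-w(Q^2+w+s_1\theta_1+s_2\theta_2)\Big]\\
&+\frac{\Theta\,wQ^2(2X+w)}{\Pi}\\
&-w(\zeta-\theta_1)(\zeta-\theta_2)+\frac w2\,\Theta(1-\theta_1)(1-\theta_2).
\end{aligned}
\tag{4.9}
$$

*Step 2: the last two lines.* The third line is at most $wQ^2(2X+w)/\Pi$.

For the fourth, put $p=\theta_1(1-\theta_2)$ and $p'=\theta_2(1-\theta_1)$. These are nonnegative, with $p-p'=\theta_1-\theta_2$ and $p+p'\le1$. Maximizing over $\zeta$ bounds the line by

$$
\frac w4(p-p')^2+\frac w2pp'=\frac w4(p^2+p'^2)\le\frac w4 .
$$

*Step 3: the first two lines.* Use $\Pi=sq_T^2+wQ^2$ inside the second bracket and drop the negative terms proportional to $w$. Since $1-\Theta=\Theta(X/\Delta+x^2/\Delta^2)$, the two lines are at most $N/\Pi$, where

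$$
N=\Theta^2\left\{Y\Big[Q^2+\frac T\Delta+\frac{sx^2}{\Delta^2}\Big]+2m^2sq_T^2\Big[\frac X\Delta+\frac{x^2}{\Delta^2}\Big]\right\}.
\tag{4.10}
$$

Set $\eta=x/\Delta$ and $y=T/(2sx)$. Equation (4.2) implies $|y|\le r$ and $m^2q_T^2\le x^2(r^2-y^2)$. We also have $xX\le Y$, $2x^2\le Y$ and $\Theta\le(1+\eta)^{-2}$. Hence $N\le sYh$, with

$$
h=\frac{r^2(1+\eta)^2+\eta^2+2\eta y-\eta(2+\eta)y^2}{(1+\eta)^4}.
$$

The numerator is a concave function of $y$, with its maximum at $y_*=1/(2+\eta)$.

If $y_*\le r$, the numerator is at most

$$
(1+\eta)^2\big[r^2+\eta(2+\eta)y_*^2\big]\le r^2(1+\eta)^4,
$$

so $h\le r^2$.

If $y_*>r$, then $r<1/2$ and the maximum over $|y|\le r$ is at $y=r$. In this case

$$
h\le\frac{(r+\eta)^2}{(1+\eta)^4}\le\frac1{16(1-r)^2},
$$

because $(1+\eta)^2\ge4(r+\eta)(1-r)$.

In both cases $h\le K^2r^2$. Thus $N\le K^2Q^2Y$, which proves (4.7).

*Step 4: optimality at $w=0$.* For $r\ge1/2$, equality is approached as $\Delta\to\infty$. For $r<1/2$, take $m=0$, $s_1=s_2$ and $\mathbf v=(0,0,-1)$. Then $x_1=x_2$ and $y=r$. A single mediator with $\Delta=x/(1-2r)$ turns every inequality in Step 3 into an equality. ∎

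The same formula gives a lower bound at $w=0$. Write $j=\Theta(J_c+J_d/\Delta)$, with $J_d=x_2J_2-x_1J_1-J_0$. At $w=0$ we have $\|j\|^2=2N/\Pi$ exactly. The $1/\Delta$ term in the braces of (4.10) then gives

$$
\langle J_c,J_d\rangle\ge YT/\Pi\ge-(x/r)\|J_c\|^2 .
$$

Suppose all $\Delta_n\ge\Delta_0>x/r$. Summing over $n$ and using $\|J\|\,\|J_c\|\ge\langle J,J_c\rangle$, we find

$$
\frac{1-x/(r\Delta_0)}{(1+x_1/\Delta_0)(1+x_2/\Delta_0)}\le\frac{\|J\|}{C\|J_c\|}\le K(r).
\tag{4.11}
$$

The DD coefficient and the lightest mediator mass thus confine the amplitude from both sides.

### 4.2 Mono-$W$ and mono-$Z$ with splitting and mixing

For a general spectrum the weak currents are not conserved, and longitudinal emission must be included. Moreover, $(F_u)_{LR}\ne0$ allows $u_R\bar d_L\to W^+\chi\bar\chi$. The statement in [4] that mono-$W$ isolates the left-handed sector therefore requires $A_{u,d}=0$.

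The polarization sum is now $\|J\|_V^2=\|J\|^2+\sum|q\cdot J|^2/w$, which is nonnegative for every current.

**Result 2.** *For $V=W,Z$ and an arbitrary spectrum, the sum over all four chirality choices obeys*

$$
\sum\|J\|_V^2\le\frac{\hat c^2}{2}\,(X+3w)^2\left(\frac1w+\frac1{q_T^2}\right),\qquad
\hat c^2=c_q^2+c_{q'}^2+\frac{c_qc_{q'}}8 .
\tag{4.12}
$$

To prove this, let $|\cdot|$ denote the Hilbert–Schmidt norm. From $0\le F_q(x_i)\le C_q$ we get $|F_q(x_i)|\le c_q$. From $(\Delta_q+x_i)^2\ge4x_i\Delta_q$ we get $|(\Delta_q+x_i)^{-1}\lambda_q|^2\le c_q/(4x_i)$. Hence $|\Phi|^2\le c_qc_{q'}/(16x^2)$.

Apply the triangle and Cauchy–Schwarz inequalities to each entry of (4.3), and sum over entries:

$$
\sum\|J\|_V^2\le\Big(|F_q(x_1)|^2+|F_{q'}(x_2)|^2+2x^2|\Phi|^2\Big)\left(\|J_1\|_V^2+\|J_2\|_V^2+\frac{\|J_0\|_V^2}{2x^2}\right).
$$

The first factor is at most $\hat c^2$. By (4.4), the second does not depend on the chiralities and equals

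$$
\frac{X^2}{2w}+3X+\frac w2-2m^2+2w\sum_i\xi_i(1-\xi_i)+2\delta(\xi_1-\xi_2).
$$

Now $\xi_i(1-\xi_i)\le1/4$. Completing squares gives

$$
2\delta(\xi_1-\xi_2)\le\frac{x_1^2}{2s_1}+\frac{x_2^2}{2s_2}\le\frac{X^2}{2q_T^2}.
\tag{4.13}
$$

Together with $X^2+6wX+3w^2\le(X+3w)^2$, these prove (4.12). ∎

The $1/w$ term is the longitudinal enhancement discussed in [7, 14]. For $V=W$, a single doublet with $\Delta_d\gg\Delta_u\gg s$ reaches half of the bound at $x_1=x_2\sim s$ and $q_T\gg m_W$. This limit needs a very large $\lambda_4$, so the bound is generous for a perturbative potential.

### 4.3 Mono-jet + missing $E_T$

**Gluon emission.** Result 1 covers equal chiralities, but mixing also allows opposite ones. Equation (4.5) still holds for these, with weights $\lambda_{nL}^*\lambda_{nR}/\Delta_n$. Their moduli sum to at most $\sqrt{(C_q)_{LL}(C_q)_{RR}}$.

By (4.4), changing the relative chirality adds $4\Theta I/\Pi$ to $\|j\|^2$. At $w=0$,

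$$
\frac{2I}\Pi=X-2m^2+\delta(\xi_1-\xi_2)-\frac{Q^2\delta^2}\Pi .
$$

The first inequality of (4.13) then gives

$$
\|j\|^2_{\rm opp}\le\frac{2Y}\Pi\left[K^2Q^2+\frac{s-Q^2}4\right]+2X .
\tag{4.14}
$$

The same bound holds for photons.

**Quark emission.** In $q(p_1)\,g(q)\to\chi(k_1)\,\bar\chi(k_2)\,q(p_2)$, a mediator can go on shell. For this channel set

$$
s=2p_1\!\cdot\!q,\quad \tau=2p_2\!\cdot\!q,\quad \tau'=2p_1\!\cdot\!p_2,\quad z=2p_2\!\cdot\!k_2,\quad M^2=z+m^2 .
$$

Crossing $p_2\to-p_2$ and $q\to-q$ gives $J=F_q(x_1)J_a+F_q(-z)J_b$.

We include widths by giving $F_q$ its Källén–Lehmann form, with a positive matrix measure $\nu$ that obeys unitarity:

$$
F_q(x)=\int_0^\infty\frac{d\nu(z)}{z+x-i0},\qquad
\pi\,{\rm tr}\frac{d\nu}{dz}\ge\frac{z^2}{16\pi M^2}\,|F_q(-z)|^2 .
\tag{4.15}
$$

For one resonance, the inequality says that the total width is at least the partial width into $q\bar\chi$. This prescription is gauge invariant, since $J_a$ and $J_b$ are separately conserved. The narrow-width approximation is a limiting case of it.

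**Result 3.** *Assume (4.15), require a jet with transverse momentum above $q_0$, and put $\ell=\ln(s/q_0^2)$. Then $\sqrt{\hat\sigma_{qg}}\le\sqrt{\hat\sigma_a}+\sqrt{\hat\sigma_b}$, where the nonresonant and resonant terms obey*

$$
\hat\sigma_a\le\frac{g_s^2c_q^2\,s\,\ell}{18432\pi^3},\qquad \hat\sigma_b\le\frac{\alpha_sc_q}{405}.
\tag{4.16}
$$

The cross section is $\hat\sigma_{qg}=\frac{g_s^2}{48s}\int d\Phi_3\sum\|J\|^2$. Define $\hat\sigma_{a,b}$ by keeping one of the two terms of $J$. The first claim is then Minkowski's inequality.

Cross (4.8), including the overall fermion sign, and put $u=x_1+z$. Using $x_1^2+z^2\le u^2$, we find

$$
\|J_a\|^2\le\frac{2x_1\,(2q\cdot k_2)}\tau+4m^2,\qquad
\|J_b\|^2\le2z\,B,\qquad B=1-\frac us+\frac{2m^2z}{u^2}.
$$

For $\hat\sigma_a$, write $d\Phi_3=\beta\,d\tau\,d\tau'/(128\pi^3s)$ times an average over the direction of $\mathbf v$. By Cauchy–Schwarz, the average of $x_1(2q\cdot k_2)$ is at most $(s-\tau)(s-\tau')/3$. The region lies within $\tau\ge q_0^2$ and $\tau+\tau'\le s-4m^2$. The $\tau,\tau'$ integral is therefore at most

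$$
\frac{s^3}3\Big(\ell-1+\frac{q_0^2}s\Big)+2m^2(s-4m^2)^2\le\frac{s^3\ell}3 .
$$

Here we used $q_0^2\le s/4$ and $2m^2(s-4m^2)^2\le2s^3/27$. With $|F_q(x_1)|\le c_q$, this gives the first bound.

For $\hat\sigma_b$, write $d\Phi_3=z\,dz\,du/(128\pi^3sM^2)$. The region lies within $M^2\le u\le s$, because $x_1\ge m^2$ and $s-u=2q\cdot k_1\ge0$. Unitarity gives

$$
\hat\sigma_b\le\frac{\alpha_s}{48s^2}\int{\rm tr}\,d\nu(z)\int_{M^2}^sB\,du .
$$

The $z$ integral is restricted to $M+m\le\sqrt s$, so $2mM\le s-M^2$. With $\rho=m/M$,

$$
\begin{aligned}
z\int_{M^2}^sB\,du&=\frac{z(s-M^2)^2}{2s}+\frac{2m^2z^2(s-M^2)}{sM^2}\\
&\le\frac{M^2(s-M^2)^2}s\Big[\frac12+\rho(1-\rho^2)^2\Big].
\end{aligned}
$$

The bracket is below $4/5$. Hence

$$
\hat\sigma_b\le\frac{\alpha_s}{60}\int_{M^2<s}\frac{{\rm tr}\,d\nu(z)}z\;\frac{M^2}s\Big(1-\frac{M^2}s\Big)^2 .
\tag{4.17}
$$

The function of $M^2/s$ is at most $4/27$, and $\int_0^\infty{\rm tr}\,d\nu/z=c_q$. This gives the second bound. ∎

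For narrow mediators heavier than $M_0$, that function is also at most $s/(16M_0^2)$. Then

$$
\hat\sigma_b\le\frac{\alpha_sc_q\,s}{960M_0^2}.
\tag{4.18}
$$

## 5 Collider results & discussion

For the $q\bar q'$ channels,

$$
\hat\sigma=\frac{g_V^2}{3072\pi^3s^2}\int ds_1\,ds_2\;\beta\;\overline{\textstyle\sum\|J\|_V^2},
\tag{5.1}
$$

where the bar averages over the direction of $\mathbf v$. For a massless boson, $\|J\|_V=\|J\|$. For gluons, $g_V^2=\frac43g_s^2$ includes the color factor. From (4.1),

$$
\overline{x_i}=\frac{a_i}2,\qquad \overline{x_i^2}=\frac{a_i^2(3+\beta^2)}{12}\le\frac{a_i^2}3 .
$$

**The transverse momentum spectrum.** Although $K$ diverges as $r\to0$, that region carries little weight. Take $w=0$ and no left-right mixing, and put $x_T=2q_T/\sqrt s$. At fixed $q_T$, the contact spectrum is proportional to $\int_0^{1-x_T}\Omega\,r^2\,dr^2$, with

$$
\Omega=\frac{\beta(3+\beta^2)\,(1+r^4-x_T^2/2)}{\sqrt{(1-r^2)^2-x_T^2}}
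$$

and $\Omega=0$ below the pair threshold.

The function $\Omega$ is nondecreasing in $r$, while $K^2$ is nonincreasing. By Chebyshev's integral inequality, the mean of $K^2$ with weight $\Omega\,r^2dr^2$ is at most its mean with weight $r^2dr^2$. Since $\int_0^{1/4}(K^2-1)\,r^2dr^2=(3-4\ln2)/32$, we obtain

$$
\frac{d\hat\sigma}{dq_T}\le\left[1+\frac{3-4\ln2}{16\,(1-x_T)^2}\right]\frac{d\hat\sigma_{\rm contact}}{dq_T}.
\tag{5.2}
$$

The excess tends to 1.42% as $x_T\to0$, and is below 5.7% for $x_T\le1/2$. This holds for every DM mass and every set of unmixed mediators, including ones far lighter than $\sqrt s$. Heavy mediators reproduce the contact spectrum, so (5.2) determines the largest possible spectrum to this accuracy.

**Integrated rates.** Impose $q_T>q_0$. In (4.7), use $K^2Q^2\le s$, $a_i\le s-w$ and $\Pi\le s^2/4$. This gives

$$
\overline{\|J\|^2}\le\frac{4C^2s^2(s+2w)}{3\Pi}.
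$$

The integral of $1/\Pi$ over $s_i\le s$ and $\Pi\ge sq_0^2$ is $\ell^2/2$. So, for each chirality,

$$
\hat\sigma\le\frac{g_V^2C^2\,(s+2w)\,\ell^2}{4608\pi^3}.
\tag{5.3}
$$

The average of (4.14) is also at most $4s^3/(3\Pi)$. This follows from $K^2Q^2+\frac34(s-Q^2)\le s$, $\Pi\le s(s-Q^2)/4$ and $2\overline X=s+Q^2$. For photons and gluons, (5.3) with $C=c_q$ therefore bounds the sum over all chiralities, for any mixing.

For Result 2, use $\overline{(X+3w)^2}\le\frac23\sum_i(a_i+3w)^2$. Integrating each term over $s_1+s_2\le s-w$ gives $\int_0^{s-w}a(a+3w)^2da\le(s+w)^4/4$. Thus, for any spectrum,

$$
\hat\sigma_{W,Z}\le\frac{g_V^2\hat c^2\,(s+w)^4}{18432\pi^3s^2}\left(\frac1w+\frac1{q_0^2}\right).
\tag{5.4}
$$

**LHC rates.** Let $\sqrt S$ be the $pp$ energy, and let $\langle x^n\rangle_a$ be the $n$th moment of the momentum fraction of parton $a$. A partonic bound $\hat\sigma_{ab}\le Ds^n$ contributes at most $2DS^n\langle x^n\rangle_a\langle x^n\rangle_b$ to the hadronic rate. Our bounds take this form once we use $s\ge4q_0^2$ and $\ell\le\ln(S/q_0^2)$.

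We assume that the diagonal entries of $C_q$ for heavier generations do not exceed those of the first. This covers both universal and first-generation couplings. Equation (3.2) then bounds every rate in terms of $\bar\sigma=(1+m_N/m)^2\sigma_{\rm SI}$.

For illustration take $\sqrt S=14$ TeV, $q_0=200$ GeV, $g^2=0.43$, $e^2=0.10$, $\sin^2\theta_W=0.23$ and $\alpha_s=0.11$. For the moments at a scale of a few hundred GeV we adopt:

| | $u$ | $d$ | each sea quark or antiquark, up to $b$ | $g$ |
|---|---|---|---|---|
| $\langle x\rangle$ | 0.25 | 0.15 | 0.05 | 0.5 |
| $\langle x^2\rangle$ | 0.06 | 0.03 | 0.005 | – |

These are generous round inputs and are not taken from a specific fit. Fitted momentum fractions are tabulated in [15].

With these choices $c_*^2S=2.86\times10^{10}\,\bar\sigma$ and $\ell\le8.5$. In the next table, the weight is the largest value that (3.2) allows for $\sum2\langle x^n\rangle_a\langle x^n\rangle_b$ times the coupling factors, in units $c_*=1$. The last two columns use the 90% C.L. limits $\sigma_{\rm SI}<2.2\times10^{-48}\,{\rm cm}^2$ at $m=40$ GeV [16] and $\sigma_{\rm SI}<2.5\times10^{-45}\,{\rm cm}^2$ at $m=6$ GeV [17].

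| Channel | Spectrum | Eq. | Weight | Upper bound | 40 GeV (fb) | 6 GeV (fb) |
|---|---|---|---|---|---|---|
| $W^\pm$ | symmetric | (5.3) | $2.7\times10^{-3}$ | $5\times10^4\,\bar\sigma$ | $1.2\times10^{-4}$ | 0.17 |
| $Z$ | symmetric | (5.3) | $1.2\times10^{-3}$ | $2\times10^4\,\bar\sigma$ | $5\times10^{-5}$ | 0.07 |
| $W^\pm$ | any | (5.4) | $2.2\times10^{-4}$ | $5\times10^5\,\bar\sigma$ | $1.2\times10^{-3}$ | 1.7 |
| $Z$ | any | (5.4) | $9.3\times10^{-5}$ | $2\times10^5\,\bar\sigma$ | $5\times10^{-4}$ | 0.7 |
| $\gamma$ | any | (5.3) | $1.34\times10^{-3}$ | $2\times10^4\,\bar\sigma$ | $5\times10^{-5}$ | 0.07 |
| $g$ | any | (5.3) | 0.0553 | $8\times10^5\,\bar\sigma$ | $1.9\times10^{-3}$ | 2.7 |
| $q$, nonresonant | any | (4.16) | 0.56 | $3\times10^5\,\bar\sigma$ | $7\times10^{-4}$ | 1.1 |
| $q$, resonant | narrow, above 1 TeV | (4.18) | 0.044 | $7\times10^4\sqrt{\bar\sigma\cdot1\,{\rm fb}}$ | 3.4 | 130 |

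The entries are evaluations of the inequalities, before branching ratios and efficiencies. If $\chi$ makes up a fraction $f$ of the local DM, the limits on $\sigma_{\rm SI}$ must be divided by $f$.

A mono-$W$ rate of 1 fb thus requires $\bar\sigma\ge2\times10^{-45}\,{\rm cm}^2$. No splitting, mixing or interference among mediators changes this. At 40 GeV, fewer than four mono-$W$ events are expected in $3\,{\rm ab}^{-1}$. With present data, the same inequalities also constrain part of the region $m<10$ GeV that was left open in [4].

The bounds also account for the wide range of mono-jet to mono-$W$ ratios found in [4]. For a symmetric spectrum, the mono-$W$ rate is quadratic in the left-handed coefficient. The resonant mono-jet rate is linear in the coefficients of both chiralities. This linear scaling is attained, because producing a narrow mediator costs only $|\lambda|^2$.

## 6 Summary

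We have shown that direct detection bounds the leading-order mono-$W$, $Z$, photon and jet rates of Dirac DM for an arbitrary spectrum of gauge-invariant colored scalar mediators. For photons and gluons without left-right mixing, the contact operator is an exact ceiling when $m_{\chi\bar\chi}\ge\sqrt s/2$. Below that threshold the optimal enhancement of the amplitude is $1/[4r(1-r)]$, and it raises the $q_T$ spectrum by only a few percent away from the endpoint. For $W$ and $Z$ we obtained explicit bounds with finite masses and arbitrary electroweak breaking in the mediator sector.

The bounds on nonresonant rates fall linearly with $\sigma_{\rm SI}$, while the bound on resonant mono-jet production falls as its square root. The partonic inequalities in terms of $C_q$ need no astrophysical input. Their translation into $\sigma_{\rm SI}$ does not cover Majorana DM, asymmetric halos with left-right mixing, or couplings dominated by heavy flavors.

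## References

[1] A. DiFranzo, K. I. Nagao, A. Rajaraman and T. M. P. Tait, arXiv:1308.2679.

[2] H. An, L.-T. Wang and H. Zhang, arXiv:1308.0592; Y. Bai and J. Berger, arXiv:1308.0612.

[3] M. Papucci, A. Vichi and K. M. Zurek, arXiv:1402.2285.

[4] P. Ko, A. Natale, M. Park and H. Yokoya, JHEP 01 (2017) 086, arXiv:1605.07058.

[5] A. Ibarra and S. Wild, arXiv:1503.03382; G. Arcadi, D. Cabo-Almeida, F. Mescia and J. Virto, arXiv:2309.07896.

[6] C. Arina et al., arXiv:2504.10597.

[7] N. F. Bell, Y. Cai and R. K. Leane, arXiv:1512.00476.

[8] P. J. Fox, R. Harnik, J. Kopp and Y. Tsai, arXiv:1103.0240.

[9] G. Busoni et al., arXiv:1405.3101.

[10] D. Racco, A. Wulzer and F. Zwirner, arXiv:1502.04701.

[11] K. Grassie and P. N. Pandita, Phys. Rev. D 30 (1984) 22; N. F. Bell et al., arXiv:1209.0231.

[12] I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413.

[13] A. Crivellin, F. D'Eramo and M. Procura, arXiv:1402.1173; F. D'Eramo, B. J. Kavanagh and P. Panci, arXiv:1605.04917.

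[14] Y. Bai and T. M. P. Tait, arXiv:1208.4361; N. F. Bell, Y. Cai, J. B. Dent, R. K. Leane and T. J. Weiler, arXiv:1503.07874.

[15] NNPDF Collaboration, arXiv:1107.2652.

[16] LZ Collaboration, Phys. Rev. Lett. 135 (2025) 011802, arXiv:2410.17036.

[17] XENON Collaboration, arXiv:2409.17868.
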